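# Pochette surgery along a trivial cord: a proof by one handle cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Tange proved by Kirby calculus that a pochette surgery of slope $1/q$ with trivial cord yields the original 4-manifold or its Gluck twist. We give a short proof without diagrams. A trivial cord provides a 2-handle that cancels the 1-handle of the pochette, and the gluing map can be chosen to fix the attaching region of this 2-handle. The surgery is therefore a regluing of $D^2\times S^2$.

## 1. Introduction

Manifolds are smooth and oriented, and corners are rounded.

### Pochette surgery

The *pochette* is $P=(S^1\times D^3)\,\natural\,(D^2\times S^2)$. Its *longitude* $l=S^1\times\{*\}$ and *meridian* $m=\partial D^2\times\{*\}$ carry product framings and form a basis of $H_1(\partial P)$. Its *core sphere* is $S=\{0\}\times S^2$.

Let $e$ be an embedding of $P$ in a closed 4-manifold $M$. We identify $P$ with its image and put $E=M\setminus\operatorname{int}P$. A diffeomorphism $g$ of $\partial P$ defines the *pochette surgery* $E\cup_gP$, in which $x\in\partial P$ is glued to $g(x)\in\partial E$.

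If $g_*[m]=p[m]+q[l]$, the *slope* of $g$ is $p/q$. Present $\partial P$ as 0-surgery on the two-component unlink, with $m$ and $l$ as 0-framed meridians. The *parity* of a framed knot in $\partial P$ is its framing coefficient in this presentation, modulo 2. The *mod 2 framing* $\epsilon$ of $g$ is the parity of $g(m)$.

Iwase and Matsumoto [IM, Theorem 2] showed that the diffeomorphism type of $E\cup_gP$ depends only on $e$, $p/q$ and $\epsilon$. This defines the notation $M(e,p/q,\epsilon)$.

The *Gluck twist* $Gl(S)$ is obtained by removing $D^2\times S^2$ from $M$ and regluing it by
$$\tau(z,x)=(z,\rho(z)x),\qquad (z,x)\in S^1\times S^2,$$
where $\rho$ makes one full turn about the axis through $*$. We take $\rho(z)$ to be the identity outside a short arc around $1\in S^1$. Then $\tau$ is supported as close as we wish to the sphere $\Sigma=\{1\}\times S^2$. It fixes $m$ pointwise and adds one twist to its framing.

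### Trivial cords

Write $P=(D^2\times S^2)\cup h$, where $h$ is a 1-handle. The core of $h$ is the *cord*. It is *trivial* if it is boundary parallel, that is, if it cobounds with an arc $\alpha\subset S^1\times S^2$ an embedded disc in the exterior of $D^2\times S^2$.

We may assume that $\alpha$ misses $m$ and that this disc meets $h$ in a radial strip. The rest of the disc is a properly embedded disc $D\subset E$. Its boundary $\lambda$ runs once over $h$ and returns along $\alpha$. Frame $\lambda$ by the normal bundle of $D$, orient it along $h$ like $l$, and define $k\in\mathbb Z$ and $\delta\in\mathbb Z/2$ by
$$[\lambda]=[l]+k[m],\qquad \delta=\text{the parity of }\lambda .$$

The numbers $k$ and $\delta$ record how $P$ is parametrized. We call the marking *standard* if $k=\delta=0$. This is the convention implicit in [ST, §3, Figure 4]. There $l$ is drawn as the meridian of a split 0-framed 2-handle, whose cocore is $D$, and framings are read from that diagram. Section 3 shows that the standard marking can always be arranged and that some such convention is necessary. Our proof treats all markings at once.

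**Theorem.** *Let $e:P\hookrightarrow M$ have trivial cord, and let $q$ be any integer. With the standard marking,*
$$M(e,1/q,\epsilon)\cong\begin{cases}M&\epsilon=0,\\ Gl(S)&\epsilon=1.\end{cases}\tag{1}$$
*More generally, with any marking,*
$$M\Big(e,\frac{1+kq}{q},\epsilon\Big)\cong\begin{cases}M&\epsilon+q\delta\text{ even},\\ Gl(S)&\epsilon+q\delta\text{ odd}.\end{cases}\tag{2}$$

### Previous work

Statement (1) is the main theorem of Suzuki and Tange [ST, Theorem 1.1]. Okawa had proved it for ribbon 2-knots in $S^4$ (see [ST, Theorem 1.2]). Related results of Suzuki [Su] and Isoshima–Suzuki [IS] are proved with handle diagrams.

The only earlier proof of (1) that I know is the one in [ST]. It finds the curve $g(m)$ by repeated slides and draws a handle diagram of the surgered manifold. A second sequence of Kirby moves, including $q$ slides, shows that one attaching circle is unknotted in the boundary of the remaining handles. That 2-handle is then cancelled against an undrawn 3-handle, which relies on the uniqueness of 3- and 4-handle attachments (cf. [LP]).

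### What is new

The main contribution is the proof. A neighbourhood $H$ of $D$ cancels $h$, so $P\cup H\cong D^2\times S^2$. If the gluing map fixes the attaching region of $H$, then **regluing $P$ is the same as regluing $P\cup H$**. The same reasoning shows that $1/q$-surgery on the unknot gives $S^3$: the gluing map fixes the longitude, and the solid torus together with a thickened spanning disc is a ball.

Thus we never have to draw $g(m)$, make a Kirby move, recognize an unknot or cancel a 3-handle. We use one 1-/2-handle cancellation, the flow of one vector field, and the elementary properties of spin structures. As in [ST], the Iwase–Matsumoto theorem enters through the definition of $M(e,p/q,\epsilon)$, so one gluing map for each slope and mod 2 framing suffices. No result of [ST] is used.

Formula (2) and a periodicity statement for all slopes (Corollary 2) are by-products.

## 2. The proof

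We first construct a diffeomorphism of $S^1\times S^2$ by dragging one side of $\Sigma$ around a loop. Such slide diffeomorphisms are classical (see [La]).

**Lemma.** *Let $V\subset S^1\times S^2$ be a solid torus disjoint from $m\cup\Sigma$. Let $W$ be its exterior, and let $c$ be a loop in $\partial V$. There is a diffeomorphism $f$ of $S^1\times S^2$ such that*

1. *$f$ is the identity near $V$;*
2. *$f$ is isotopic to the identity, by an isotopy that may move $V$;*
3. *$[f(m)]=[m]+[c]$ in $H_1(W)$.*

*Proof.* Identify $(S^1\times S^2)\setminus\Sigma$ with $\mathbb R^3\setminus\{0\}$ so that $m$ becomes a ray directed towards $0$. A diffeomorphism of $\mathbb R^3$ that is the identity near $0$ and near infinity then defines a diffeomorphism of $S^1\times S^2$.

Choose a smooth loop $\gamma:[0,1]\to\mathbb R^3\setminus V$, based at $0$ and homologous to $c$ in $\mathbb R^3\setminus\operatorname{int}V$. Let $\beta$ be a bump function equal to $1$ near $0$ and supported in a ball about $0$ of radius less than $\operatorname{dist}(\gamma,V)$. Let $\varphi_t$ be the flow of
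$$\dot x=\beta\big(x-\gamma(t)\big)\,\gamma'(t).\tag{3}$$
Each $\varphi_t$ is the identity near $V$ and near infinity, and $\varphi_t(x)=x+\gamma(t)$ for $x$ near $0$. So $f=\varphi_1$ is also the identity near $0$, and it defines a diffeomorphism of $S^1\times S^2$ with property 1.

Replace $\gamma$ by $s\gamma$ in (3), for $0\le s\le1$. The time-one maps are still the identity near $0$ and near infinity, and they form an isotopy from the identity to $f$. This is property 2.

The rays $\varphi_t(m)$ miss $V$, and their endpoint traces $\gamma$. Hence the cycle $f(m)-m$ is homologous to $\gamma$, and so to $c$, in $\mathbb R^3\setminus\operatorname{int}V$. Deleting the point $0$ does not change $H_1$, so the same holds in $W$. This is property 3. ∎

### Proof of the Theorem

**Step 1. Cancel the 1-handle.** Let $H=D\times D^2$ be a thin tubular neighbourhood of $D$ in $E$. It is a 2-handle attached to $P$ along $\lambda$. Put
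$$N=P\cup H,\qquad X=M\setminus\operatorname{int}N,\qquad A=\partial D\times D^2,\qquad V=D\times\partial D^2 .$$
With $W=\partial P\setminus\operatorname{int}A$, we have
$$E=X\cup_VH,\qquad \partial P=W\cup A,\qquad \partial N=W\cup V.$$

Since $\lambda$ runs once over $h$, the handles $h$ and $H$ cancel [GS, §4.2]. Their union is a 4-ball attached to $D^2\times S^2$ along a 3-ball that surrounds $\alpha$ and misses $m$. Pushing this 4-ball in identifies $N$ with $D^2\times S^2$, by an ambient isotopy fixed near $S$ and $m$.

Under this identification $V$ lies in a 3-ball disjoint from $m$. After shrinking that ball, we may assume that $V$ also misses $\Sigma$ and the support of $\tau$.

**Step 2. Reglue.** Apply the Lemma with $c$ the $q$-th power of the loop $\partial D\times\{1\}\subset\partial V$, which is a parallel of $\lambda$. For $j\in\{0,1\}$, the diffeomorphism $f\tau^j$ of $\partial N$ is the identity near $V$. So we can define a diffeomorphism of $\partial P$ by
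$$g_j=f\tau^j\ \text{ on }W,\qquad g_j=\mathrm{id}\ \text{ on }A.$$
Then
$$E\cup_{g_j}P\;=\;X\cup_{f\tau^j}N\;\cong\;X\cup_{\tau^j}N\;\cong\;\begin{cases}M&j=0,\\ Gl(S)&j=1.\end{cases}\tag{4}$$
The equality holds because both sides consist of the same three pieces $X$, $H$ and $P$, glued by the identity along $V$ and $A$ and by $f\tau^j$ along $W$. The next diffeomorphism exists because $f$ is isotopic to the identity.

**Step 3. Read off the slope and the framing.** By property 3,
$$[g_j(m)]=[m]+q[\lambda]=(1+kq)[m]+q[l],$$
so $g_j$ has slope $(1+kq)/q$.

For a framed knot $K$ in a 3-manifold with spin structure $\mathfrak s$, put $\mathfrak s(K)=0\in\mathbb Z/2$ if $\mathfrak s$ extends over a 2-handle attached along $K$, and $\mathfrak s(K)=1$ otherwise. This number depends only on $\mathfrak s$ near $K$ and is invariant under framed isotopy. Adding a twist to the framing adds $1$, and changing $\mathfrak s$ by a class $u\in H^1(\,\cdot\,;\mathbb Z/2)$ adds $u[K]$; see [GS, §§5.6–5.7]. The parity of $K\subset\partial P$ is $\mathfrak s_0(K)$, where $\mathfrak s_0$ comes from the trace of the 0-framed unlink. Indeed, the trace of a framed link is spin exactly when all its framings are even.

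Let $\mathfrak s=\mathfrak s_0+u$, where $u[m]=0$ and $u[\lambda]=\delta$. (For the standard marking, $\mathfrak s=\mathfrak s_0$.) Then $\mathfrak s(m)=\mathfrak s(\lambda)=0$. So $\mathfrak s$ extends over $H$, and hence $\mathfrak s|_W$ extends over $\partial N$. In $\partial N$, the framed knot $g_j(m)=f\tau^j(m)$ is isotopic to $\tau^j(m)$, which is $m$ with $j$ twists. Therefore $\mathfrak s(g_j(m))=j$, and the mod 2 framing of $g_j$ is
$$\mathfrak s_0(g_j(m))=j+u\big([m]+q[\lambda]\big)=j+q\delta .$$

Taking $j\equiv\epsilon+q\delta \pmod 2$ in (4) proves (2). The case $k=\delta=0$ is (1). ∎

## 3. Complements

Nothing in this section is needed for the Theorem. We first recover the consequence stated as Theorem 1.3 in [ST].

**Corollary 1 (Suzuki–Tange).** *Let $M$ be a homology 4-sphere, and let $e$ be an embedding with $\pi_1(M\setminus S)\cong\mathbb Z$. Every pochette surgery along $e$ that is a homology sphere is diffeomorphic to $M$ or $Gl(S)$. If $S$ is the unknot in $S^4$, it is diffeomorphic to $S^4$.*

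*Proof.* The meridian generates $H_1(M\setminus S)=\pi_1(M\setminus S)$, so the cord is homotopic, relative to its ends, into $S^1\times S^2$. Homotopic arcs in a 4-manifold are isotopic, so the cord is trivial.

In $H_1(E)=\mathbb Z[m]$ we have $[\lambda]=0$. Gluing in $P$ adds a 2-handle along $g(m)$, a 3-handle and a 4-handle. Thus
$$g_*[m]=a[m]+q[\lambda]\quad\Longrightarrow\quad H_1(E\cup_gP)\cong\mathbb Z/a.\tag{5}$$
For a homology sphere $a=\pm1$, so the slope is one of those in (2). For the unknot, $\tau$ extends over the exterior $S^1\times D^3$, so $Gl(S)\cong S^4$. ∎

**Corollary 2.** *If the cord is trivial and the marking is standard, then for every slope $p/q$,*
$$M(e,p/q,\epsilon)\cong M(e,p/(q+p),\epsilon).$$

*Proof.* Let $\sigma$ be the map $g_0$ that Step 2 constructs for slope $1/1$. Since $f$ is isotopic to the identity, it extends over $X$. Together with the identity of $H$, this extends $\sigma$ over $E$. Hence $E\cup_gP\cong E\cup_{\sigma g}P$ for every $g$.

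The map $\sigma_*$ fixes $[l]=[\lambda]$ and sends $[m]$ to $[m]+[l]$, so it changes the slope $p/q$ to $p/(q+p)$. The spin structures $\sigma^*\mathfrak s_0$ and $\mathfrak s_0$ agree on $\lambda$, and by Step 3 they agree on $m$. They are therefore equal, and $\sigma g$ has the same mod 2 framing as $g$. ∎

**The role of the marking.** Sliding a foot of $h$ around a parallel of $m$ is a diffeomorphism of $P$, and precomposing $e$ with it changes $k$ by $\pm1$. Twisting $h=[0,1]\times D^3$ by a full rotation of $D^3$ changes $\delta$ and preserves $k$. Neither operation changes the image of $P$, the cord, the core sphere or the framed meridian. So every pair $(k,\delta)$ is realized by reparametrizing $P$, including the standard pair $(0,0)$.

Neither normalization can be dropped from (1):

- If $M=S^4$ and $k=1$, then $[m]-[l]=2[m]-[\lambda]$. By (5), the surgery of slope $1/(-1)$ has first homology $\mathbb Z/2$.
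- If $M=S^2\times S^2$, $S$ is a fibre and $(k,\delta)=(0,1)$, then (2) gives $M(e,1/1,0)\cong Gl(S)$. This is the nontrivial $S^2$-bundle over $S^2$, which is not diffeomorphic to $M$.

So [ST, Theorem 1.1] must be read with the marking used in its proof, and (2) is the form it takes for an arbitrary parametrization.
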